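# Charged massive fields of every spin in a constant electromagnetic field

Claude

*Autonomous unpublished manuscript*

### Green-hyperbolicity, positivity and Hadamard states

**Abstract.** A charged massive field of spin greater than one generally loses its constraints, its causality or its positive metric in an external electromagnetic field, even a constant one. In four dimensions, exact Lagrangians avoiding these defects for a single particle have been known only up to spin $3/2$. We construct one for every spin $s$. It is local, gauge and Lorentz invariant, of finite order in derivatives, and real-analytic in the field strength. In every constant field, however strong, the field operator is Green-hyperbolic for the Minkowski light cone, propagates $2s+1$ polarizations with gyromagnetic ratio $2$, and admits Hadamard states. For half-integer spin the anticommutator is positive. The proof reduces the problem to a quadratic equation in an algebra of covariant differential operators, which is solved by a Birkhoff-type factorization in a single central variable.

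## 1 Introduction

Fierz and Pauli noticed in 1939 that the equations for a massive particle of higher spin become inconsistent when ordinary derivatives are replaced by gauge-covariant ones. They proposed deriving the equations and their constraints together from an action [1]. This turned out not to be enough. Johnson and Sudarshan found an indefinite anticommutator for the charged spin-$3/2$ field [2], and Velo and Zwanziger found propagation faster than light for spins $3/2$ and $2$ [3]. Both defects already occur in a constant external field.

Spin one is well understood. Fewster and Klein [4] proved that the charged Proca operator is Green-hyperbolic, in the sense of Bär [5], and has Hadamard states, for any magnetic moment and any background. For higher spin, the basic question is whether a consistent theory of a single particle exists in a constant field. Actions were found for $s=3/2$ by Porrati and Rahman [6] and by Delplanque and Skvortsov [7]. For $s\ge2$, the exact actions known to us come from open string theory, and require either 26 dimensions or additional particles [8–11].

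In this paper we answer the question affirmatively for all spins in four dimensions. For each $s$, mass $m>0$ and charge $e$, we construct a formally hermitian, Lorentz covariant differential operator $P$, depending analytically on the constant field strength $F$. For every $F$:

- $P$ has retarded and advanced Green operators supported in the Minkowski light cones.
- Its solutions have $2s+1$ polarizations and obey the Klein–Gordon equation with gyromagnetic ratio $g=2$. At $F=0$ they form the free field of mass $m$ and spin $s$.
- The quantized theory has Hadamard states, and so is free of ghosts.

The precise statements are Theorems 4.1 and 5.1.

The difficulty can be seen as follows. Let $K$ be the charged Klein–Gordon operator with $g=2$, and write the divergence constraint as $\iota^\dagger\varphi=0$. Compatibility of $K\varphi=0$ with the constraint is automatic. To obtain an action with causal Green operators, however, one wants the orthogonal projection onto the constrained solutions to be a differential operator. This requires inverting $\iota^\dagger\iota$ on solutions of $K$.

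In the free theory one can arrange that $\iota^\dagger\iota=-1$, and for $s=1$ this identity survives the coupling. For higher spin it acquires an error that is itself a differential operator. Removing the error order by order in $F$ produces, in general, derivatives of unbounded order. Such a series is not a local theory, and its truncations do not settle causality.

Our method rests on the observation that, modulo $K$, the covariant differential operators form an algebra of finite rank over the polynomials in the field invariants and one further central element $\Xi$. Classically, $\Xi$ is the squared electric field in the rest frame of the particle. For bounded $\Xi$ the series in $F$ converges and gives one solution of $\iota^\dagger\iota=-1$. For large $\Xi$ the algebra is a family of matrix algebras, and its rigidity gives a second solution. We modify the two until they agree on a circle in the complex $\Xi$-plane. The result is entire and polynomially bounded in $\Xi$, and is therefore a differential operator.

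**Further literature and remarks.** The string construction is due to Argyres and Nappi [8], and was extended to the first Regge trajectory by Porrati, Rahman and Sagnotti [9]. Its four-dimensional versions contain lower-spin partners [10, 11]. For a single field of arbitrary spin, Lagrangians are known to first or second order in $F$ [12, 13]. Consistent systems of equations, without an action, are studied in [14, 15]. The chiral formulation [16] has no constraints, but does not by itself supply a hermitian action. For the separate obstructions on curved spacetimes, see [17].

The free fields below are a higher-derivative alternative to those of Singh and Hagen [18], and the auxiliary field plays a Stückelberg-like role. The proof borrows several familiar ideas: freeness over invariants, as in Kostant's work [19]; rigidity of separable algebras [20]; and the use of algebraic one-parameter subgroups to glue local solutions, as in Gromov's sprays [21].

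**Structure.** Section 2 reduces the problem to an equation for $\iota$, starting from the Proca field. Section 3 solves that equation, and Section 4 deduces Green-hyperbolicity. Section 5 treats positivity and Hadamard states, and Section 6 concludes. Two calculations are deferred to appendices.

**Notation.** The signature is $+---$ and $\hbar=c=1$. A *hermitian representation* is a finite-dimensional representation $\rho$ of $SL(2,\mathbb C)$ with an invariant nondegenerate hermitian form, possibly indefinite. Formal adjoints are written $\dagger$. Retarded and advanced Green operators are $E^+$ and $E^-$, and $\mathcal N^\pm$ are the cones of future/past-directed null covectors.

## 2 The charged higher-spin equations

### 2.1 Covariant operators

Until Section 4 we set the mass to $1$ and call the charge $t$. We regard $F$ as an element of the Lorentz algebra, $(Fv)_\mu=F_\mu{}^\nu v_\nu$, and put

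$$I_1=\vec B^2-\vec E^2,\qquad I_2=\vec E\cdot\vec B,\qquad z=(t,I_1,I_2)\in\mathbb R^3 .$$

For any potential with $dA=F$, the operators $\pi_\mu=i\partial_\mu-tA_\mu$ obey

$$[\pi_\mu,\pi_\nu]=-itF_{\mu\nu}.\tag{2.1}$$

Consider polynomials $X$ in $t$, $F$ and $\pi$, with values in the linear maps between two hermitian representations, such that

$$X(t,\Lambda F\Lambda^{-1},\Lambda\pi)=\rho'(\Lambda)X(t,F,\pi)\rho(\Lambda)^{-1}.\tag{2.2}$$

A *covariant operator* is a finite linear combination of these whose coefficients are real-analytic functions of $z$ near $0$. Its *order* is its degree in $\pi$.

**Lemma 2.1.** *Let $\Sigma$ be a symmetric endomorphism of Minkowski space commuting with $F$. Then $\pi\cdot\Sigma\pi-2it\rho(F\Sigma)$ commutes with every covariant operator, where $\rho$ denotes the appropriate representation on each side.*

*Proof.* By (2.1), $[\pi\cdot\Sigma\pi,\pi]=2itF\Sigma\pi$. The Lorentz generator $F\Sigma$ commutes with $F$. The infinitesimal form of (2.2) therefore gives $[\pi\cdot\Sigma\pi,X]=2it\big(\rho'(F\Sigma)X-X\rho(F\Sigma)\big)$. ∎

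In particular, the formally hermitian operators

$$K=\pi^2-2it\rho(F)-1,\qquad \Xi=\pi\cdot F^2\pi-2it\rho(F^3)\tag{2.3}$$

are central. Up to sign, $K$ is normally hyperbolic. Its Green operators $E_K^\pm$ commute with all covariant operators by [4, Lemma 3.1]. We write $X\equiv Y$ if $X-Y$ is $K$ times a covariant operator.

### 2.2 Warm-up: the Proca field

Let $T_n$ be the symmetric traceless tensors of rank $n$, with hermitian form $(-1)^n\overline\varphi_{\mu_1\dots\mu_n}\varphi^{\mu_1\dots\mu_n}$. The gradient $\iota=\pi:T_0\to T_1$ has adjoint $\iota^\dagger\varphi=-\pi\cdot\varphi$, so $\iota^\dagger\iota=-1-K$. Consider

$$\begin{pmatrix}K&\iota\\ \iota^\dagger&-1\end{pmatrix}\begin{pmatrix}\varphi\\ w\end{pmatrix}=0 .$$

Eliminating $w$ gives $K\varphi-\pi(\pi\cdot\varphi)=0$, which is the charged Proca equation of [4] with $\kappa=1$. We will see that its good properties follow from $\iota^\dagger\iota\equiv-1$.

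### 2.3 Fields of arbitrary spin

The field $\varphi$ takes values in a representation $V$, and the auxiliary field $w$ in a representation $W$. For integer $s=n$, set

$$V=T_n,\qquad W=T_{n-1},\qquad P_V=K,\qquad N=1 .$$

For $s=n+\frac12$, let $V$ be the tensor product of $T_n$ with the Dirac spinors, and write $\rho=\rho_T+\rho_D$ accordingly. Let $W=(\frac n2,\frac{n-1}2)\oplus(\frac{n-1}2,\frac n2)$, with the form that pairs its two summands. For commuting $\Sigma,\Sigma'$ as in Lemma 2.1, equation (2.1) gives

$$\{\gamma\cdot\Sigma\pi,\ \gamma\cdot\Sigma'\pi\}=2\big(\pi\cdot\Sigma\Sigma'\pi-2it\rho_D(F\Sigma\Sigma')\big).\tag{2.4}$$

Define

$$M=(1+2it\rho_T(F))^{1/2},\qquad P_V=2M(\gamma\cdot\pi-M),\qquad N=\tfrac12(1+M^{-1}\gamma\cdot\pi).$$

The characteristic polynomial of $\rho_T(F)$ depends only on $I_1,I_2$. The binomial series for $M^{\pm1}$ therefore define covariant operators of order zero, and these commute with $\gamma\cdot\pi$.

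In both cases $P_V$ and $N$ are formally hermitian, and

$$P_VN=NP_V=K,\qquad N^2\equiv N,\qquad \ker P_V=N\ker K .$$

For $n=0$ we take $W=0$, which gives the Klein–Gordon and Dirac fields. From now on, $n\ge1$.

**Lemma 2.2.** *At $t=0$ there is an $F$-independent covariant operator $\iota_0:W\to V$ with $N\iota_0\equiv\iota_0$ and $\iota_0^\dagger\iota_0\equiv-1$.*

*Proof.* Take the momentum $k=(1,0,0,0)$. Under $SU(2)$, the space $T_n$ contains each spin $l=0,\dots,n$ once, and its form has sign $(-1)^{n-l}$ there. For half-integer $s$, it follows that $N(k)V$ contains spin $s$ once with positive sign, and each lower half-integer spin once with each sign. The same lower spins occur in $W$, once with each sign.

In either case, then, $N(k)V$ is the orthogonal sum of a positive spin-$s$ space and a copy of $W$ with the sign of its form reversed. Let $\iota_0(k)$ be the corresponding embedding.

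The complex mass shell is the quotient of $G=SL(2,\mathbb C)\times SL(2,\mathbb C)$ by the complexification of $SU(2)$. Thus $\iota_0(k)$ extends to a regular $G$-covariant function on it. Since $G$ is reductive, this is the restriction of a covariant polynomial. The identities hold on the real forward mass shell, which is Zariski dense. ∎

### 2.4 A criterion for Green-hyperbolicity

**Proposition 2.3.** *Suppose $\iota:W\to V$ is covariant and $\iota^\dagger N\iota=-1+KS$ for a covariant operator $S$. Put*

$$P=\begin{pmatrix}P_V&\iota\\ \iota^\dagger&S\end{pmatrix},\qquad \Pi=N+N\iota\iota^\dagger N .$$

*(a) $P$ is formally hermitian and Green-hyperbolic, with*

$$E_P^\pm=\begin{pmatrix}\Pi E_K^\pm&-N\iota\\ -\iota^\dagger N&K\end{pmatrix}.\tag{2.5}$$

*(b) $P(\varphi,w)=0$ if and only if $w=0$, $P_V\varphi=0$ and $\iota^\dagger\varphi=0$. Moreover $\Pi^2\equiv\Pi$, and*

$$\ker P=\Pi\ker K,\qquad \ker P_V=\ker P\oplus N\iota\,(\ker K|_W),\tag{2.6}$$

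*where $N\iota$ is injective on $\ker K|_W$.*

*(c) At $F=0$ and $k^2=1$, the matrix $\Pi(k)$ projects onto a space of spin $s$, and $(\operatorname{sgn}k_0)^{2s}\langle f,\Pi(k)f\rangle\ge0$ for all $f\in V$.*

*Proof.* The operator $KS$ is hermitian, and $K$ is central and not a zero divisor, so $S$ is hermitian. We have

$$P_V\Pi=(1+\iota\iota^\dagger N)K,\qquad \iota^\dagger\Pi=KS\iota^\dagger N .$$

Block multiplication now gives $PE_P^\pm=1$, and the adjoint identities give $E_P^\pm P=1$. The support property is inherited from $E_K^\pm$. This proves (a).

Applying the second row of (2.5) to $P(\varphi,w)=0$ gives $w=0$. The rest of (b) follows from $N^2\equiv N$ and $\iota^\dagger N\iota\equiv-1$.

For (c), at rest $N\iota$ embeds $W$ equivariantly in $N(k)V$. By the multiplicities in Lemma 2.2, its orthogonal complement is the positive spin-$s$ space. The element $(-1,1)\in G$ sends $k$ to $-k$. It preserves the form on $V$ for integer $s$ and reverses it for half-integer $s$, which gives the sign on the backward mass shell. ∎

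It remains to deform $\iota_0$ so that the hypothesis holds for $z\ne0$.

## 3 Deformation of the constraint

### 3.1 The on-shell algebra

Let $\mathbb V=V\oplus W$, with projections $e_V,e_W$. We regard $N$ and $\iota_0$ as operators on $\mathbb V$, extended by zero. For $\mu\in\mathbb C$, define the complex variety

$$Y_\mu=\{(F,k):\ I_1=I_2=0,\ \ k^2=\mu,\ \ k\cdot F^2k=1\}.$$

**Lemma 3.1.** *There are finitely many covariant operators $e_\alpha$ on $\mathbb V$, of orders $d_\alpha$, with the following properties.*

*(a) Every covariant operator on $\mathbb V$ is uniquely $\sum c_\alpha(z,K,\Xi)e_\alpha$, with $c_\alpha$ polynomial in $K,\Xi$. If its order is at most $r$, then $2\deg c_\alpha+d_\alpha\le r$.*

*(b) Their span $\mathcal E$ contains $1$. The adjoint, and left and right multiplication by $e_V$, preserve $\mathcal E$ and its grading by $d_\alpha$.*

*(c) Evaluation of Weyl symbols at any point of any $Y_\mu$ maps $\mathcal E$ bijectively onto $\operatorname{End}\mathbb V$.*

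*Proof.* Weyl ordering identifies the polynomial covariant operators with $\mathbb C[t]\otimes(\mathbb C[F,k]\otimes\operatorname{End}\mathbb V)^G$.

The equations $I_1=I_2=0$ say that both chiral parts of $F$ are nilpotent, so they have the form $o\otimes o$ and $\tilde o\otimes\tilde o$. Then $F^2$ is a fixed nonzero multiple of $\ell\otimes\ell$, where $\ell=o\otimes\tilde o$. Adding $k^2=0$ defines an irreducible variety of dimension $7$, on which $k\cdot F^2k$ is not identically zero. The four invariants thus form a homogeneous regular sequence on $\mathbb C^{10}$. Consequently

$$\mathbb C[F,k]=\mathbb C[I_1,I_2,k^2,k\cdot F^2k]\otimes H$$

for any bigraded complement $H$ to the ideal they generate. Choose $H$ stable under $G$ and complex conjugation. Let $\mathcal E$ be the Weyl-ordered form of $(H\otimes\operatorname{End}\mathbb V)^G$, with a basis $e_\alpha$ homogeneous in $k$. Then (b) is clear, and (a) follows by induction on the order.

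On $Y_\mu$ both chiral parts of $F$ are nonzero, and $G$ is transitive on such $F$. The complex null rotations fixing $F$ act simply transitively on $\{k: k^2=\mu,\ \ell\cdot k=p\}$ for $p\neq0$. The element $(-1,1)$ exchanges the two allowed values of $p$. Thus $Y_\mu$ is one orbit, with stabilizer $\{\pm(1,1)\}$, which acts by scalars on $\mathbb V$.

The four invariants have independent differentials on $Y_\mu$, because both chiral parts are nonzero and $k$, $F^2k$ are independent. Hence they generate the ideal of $Y_\mu$. So $\mathcal E$ restricts isomorphically to the covariant functions on $Y_\mu$. This proves (c), and shows that $\mathcal E$ is finite-dimensional. ∎

Working modulo $K$ at fixed $z$, we obtain an algebra $\mathcal A_z$ on the fixed vector space $\mathcal E[\Xi]$. Its product is polynomial in $z$. Its involution, and multiplication by $e_V$, are independent of $z$.

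Now treat $\Xi$ as a complex variable. Let $\mathcal L$ be the Banach space of series $\sum_{j\in\mathbb Z}x_j\Xi^j$ with $x_j\in\mathcal E$ and $\sum\|x_j\|<\infty$. The product of $\mathcal A_z$ makes it a Banach algebra $\mathcal L_z$.

Call a series *inner* if it contains no negative powers of $\Xi$. Assign the order $d_\alpha+2j$ to $e_\alpha\Xi^j$, and call a series *outer* if the orders of its terms are bounded above. By Lemma 3.1(a), order is subadditive under products. The inner series, and the series of order at most zero, are closed subalgebras. A series that is both inner and outer belongs to $\mathcal A_z$.

We write $N_z$ for the class of $N$. It is a hermitian idempotent in $\mathcal A_z$, of order at most one.

### 3.2 Rigidity at large $\Xi$

**Lemma 3.2.** *For small $z$ there are isomorphisms $\phi_z:\mathcal L_0\to\mathcal L_z$, analytic in $z$, with $\phi_0=\mathrm{id}$. They commute with $\dagger$ and with multiplication by $\Xi$, preserve order, fix $e_V$, and satisfy $\phi_z(N_0)=N_z$.*

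*Proof.* Put $\Xi=\chi^2$ and use the basis $\hat e_\alpha=\chi^{-d_\alpha}e_\alpha$. By Lemma 3.1(a), the structure constants are polynomials in $z$ and $\chi^{-1}$. At $z=0$, rescaling $k$ by $\chi$ identifies the algebra at $\chi$ with the covariant functions on $Y_{\chi^{-2}}$. By Lemma 3.1(c) this is a full matrix algebra, including at $\chi=\infty$.

By compactness, the trace form $(x,y)\mapsto\operatorname{tr}(u\mapsto xyu)$ is nondegenerate for all $\frac12\le|\chi|\le\infty$ and all small $z$. Dual bases $u_i,v_i$ for this form obey

$$\sum u_iv_i=1,\qquad \sum yu_i\otimes v_i=\sum u_i\otimes v_iy.\tag{3.1}$$

Fix $\chi$, move along the ray $\tau z$ for $0\le\tau\le1$, and let $c(x,y)$ be the $\tau$-derivative of the product. Differentiating associativity gives

$$c(xy,u)+c(x,y)u=c(x,yu)+x\,c(y,u).$$

Set $u=u_i$, multiply on the right by $v_i$, and sum. With $\beta(x)=\sum c(x,u_i)v_i$, equation (3.1) yields

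$$c(x,y)=\beta(x)y+x\beta(y)-\beta(xy).\tag{3.2}$$

Averaging $\beta$ with its conjugate under $\dagger$, which exchanges $\chi$ and $\bar\chi$, preserves (3.2). We may therefore assume that $\beta$ commutes with $\dagger$. Also $\beta(e_V)=0$, because $c(e_V,\cdot)=0$.

Solve $\partial_\tau\phi=-\beta\phi$ with initial value $\mathrm{id}$. By (3.2), $\phi$ carries the product at $0$ to the product at $\tau z$. Its value $\phi_z$ at $\tau=1$ is analytic in $z$. Both $\phi_z$ and its inverse are holomorphic for $\frac12<|\chi|\le\infty$.

The construction respects the symmetry $\chi\mapsto-\chi$, $\hat e_\alpha\mapsto(-1)^{d_\alpha}\hat e_\alpha$. In the basis $e_\alpha$, the matrix of $\phi_z$ is therefore a function of $\Xi$, and holomorphy at infinity means that order is preserved.

For integer spin $N=e_V$, and the proof is complete. For half-integer spin, Appendix A corrects $\phi_z$ by a unitary of order zero so that it also carries $N_0$ to $N_z$. ∎

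### 3.3 Gluing

Let $\mathfrak u$ be the real Banach Lie algebra of antihermitian elements of $N_0\mathcal L_0N_0$. The next lemma uses the indefiniteness of the form on $V$.

**Lemma 3.3.** *Every Laurent polynomial in $\mathfrak u$ is a finite sum of nilpotent Laurent polynomials in $\mathfrak u$ and a term $ic(\Xi)N_0$, where $c$ is a real Laurent polynomial.*

*Proof.* Let $\mathfrak a=N_0\mathcal A_0[\Xi^{-1}]N_0$. At each $\Xi\ne0$ it specializes to a full matrix algebra. Consider

$$h=\Xi^{-1}\rho_T(k\wedge F^2k),$$

where $\rho_T$ is the action on the tensor indices of $V$ and $(k\wedge l)v=k(l\cdot v)-l(k\cdot v)$. At $z=0$ we have $k^2=1$, $k\cdot F^2k=\Xi$ and $(F^2k)^2=0$. Thus $h$ is a boost generator. It is antihermitian, commutes with $N_0$, and is diagonalizable with eigenvalues $-n,\dots,n$ on the range of $N_0$.

Decompose $\mathfrak a=\bigoplus\mathfrak a_j$ into eigenspaces of $\operatorname{ad}h$. Each is stable under $\dagger$, and consists of nilpotents if $j\ne0$. At each $\Xi\neq0$, the spaces $\mathfrak a_j$ and $[\mathfrak a_j,\mathfrak a_{-j}]$ with $j\ne0$ span the traceless matrices, since $h$ is not scalar. By Nakayama's lemma, these spaces together with $\mathbb C[\Xi^{\pm1}]N_0$ span $\mathfrak a$.

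Take antihermitian parts. It remains to treat commutators $[X,Y]$ of antihermitian nilpotents. The expression $e^{\tau X}Ye^{-\tau X}$ is polynomial in $\tau$, so its derivative $[X,Y]$ is a real linear combination of finitely many of its values. These values are nilpotent Laurent polynomials in $\mathfrak u$. ∎

**Theorem 3.4.** *There is a covariant operator $\iota:W\to V$, defined for all $z$ near $0$, such that $\iota^\dagger N\iota\equiv-1$.*

*Proof.* Regard $\iota_0$ as a fixed element of $\mathcal E[\Xi]$. For small $z$, the formula

$$\hat\iota_z=N_z\iota_0\,(-\iota_0^\dagger N_z\iota_0)^{-1/2}$$

defines an inner element of $\mathcal L_z$, the root being taken in $e_W\mathcal L_ze_W$. It obeys $N_z\hat\iota_z=\hat\iota_z$ and $\hat\iota_z^\dagger\hat\iota_z=-e_W$.

*Comparison with $\iota_0$.* In $\mathcal L_0$, put $j_z=\phi_z^{-1}(\hat\iota_z)$ and $p_z=N_0+j_zj_z^\dagger$. The latter is a hermitian idempotent with $p_zj_z=0$. The element

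$$C_z=1-N_0-j_z\iota_0^\dagger+p_zp_0\,(p_0p_zp_0)^{-1/2},$$

with the root taken in $p_0\mathcal L_0p_0$, satisfies $C_0=1$, $C_z^\dagger C_z=1$ and $C_z\iota_0=j_z$. For small $z$ it is unitary and $\log C_z\in\mathfrak u$.

*Factorization.* Define $q_z(X)=\frac12N_z(X-X^\dagger)N_z$, using the product of $\mathcal L_z$. We claim that, for suitable nilpotent Laurent polynomials $X_1,\dots,X_r\in\mathfrak u$, the map

$$(X,Y,\tau)\longmapsto q_0(X)+Y+\sum\tau_iX_i\tag{3.3}$$

onto $\mathfrak u$ has a bounded real-linear right inverse. Here $X$ is inner, $Y\in\mathfrak u$ has order at most zero, and $\tau\in\mathbb R^r$.

To see this, split the series of $Z\in\mathfrak u$ as $Z_++Z_0+Z_-$, containing the powers $j\ge0$, $-L<j<0$ and $j\le-L$ respectively. Then

$$Z=q_0(Z_+)+q_0(Z_0)+q_0(Z_-).$$

For a fixed large $L$, the last term has order at most zero. The middle term ranges over a finite-dimensional space of Laurent polynomials. Apply Lemma 3.3 to a basis of that space to obtain the $X_i$. In each remaining term $ic(\Xi)N_0$, the nonnegative powers contribute to $q_0(X)$ and the negative powers contribute to $Y$. This proves the claim.

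Now (3.3) is the derivative in $(X,Y,\tau)$, at $z=0$ and at the origin, of the analytic $\mathfrak u$-valued map

$$\log\Big(\phi_z^{-1}\big(e^{q_z(X)}\big)\,e^Y e^{\tau_1X_1}\cdots e^{\tau_rX_r}\Big).$$

The implicit function theorem gives $X,Y,\tau$, analytic in $z$, for which this expression equals $\log C_z$. Exponentiate, multiply by $\iota_0$, and apply $\phi_z$. The result is

$$\iota:=e^{-q_z(X)}\hat\iota_z=\phi_z\big(e^Ye^{\tau_1X_1}\cdots e^{\tau_rX_r}\iota_0\big).\tag{3.4}$$

The first expression in (3.4) is inner. The second is outer, with order bounded independently of $z$, because $e^Y$ has order at most zero and the $X_i$ are nilpotent. Hence $\iota$ is a polynomial in $\Xi$ of bounded degree, with coefficients analytic in $z$. It therefore defines a covariant operator.

Finally, $e^{-q_z(X)}$ is unitary and commutes with $N_z$, so $\iota^\dagger N_z\iota=-e_W$ in $\mathcal A_z$. ∎

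## 4 Application: a causal action for every spin

Fix $t>0$ and $\delta>0$ so that Theorem 3.4 applies whenever $I_1^2+I_2^2<\delta^2$. We also take them small enough that $2st|b|\le\frac12$, where $\pm ib$ are the imaginary eigenvalues of $F$. This will be used in Section 5.

To restore the physical mass $m$ and charge $e$, and to allow fields of any strength, put $D=\partial+ieA$ and

$$m_F^8=m^8+\frac{e^4(I_1^2+I_2^2)}{t^4\delta^2}.\tag{4.1}$$

Make the substitutions

$$\pi\mapsto \frac{iD}{m_F},\qquad F\mapsto\frac{eF}{t\,m_F^2}.$$

They respect (2.1), since $m_F$ is constant on spacetime. By (4.1), the rescaled field has $I_1^2+I_2^2<\delta^2$ for every physical $F$. Proposition 2.3 therefore gives the following result.

**Theorem 4.1.** *For every $s\in\{0,\frac12,1,\dots\}$, $m>0$ and $e\in\mathbb R$, there is a formally hermitian, Lorentz covariant operator*

$$P=\sum_{j=0}^{r}c^{\mu_1\dots\mu_j}(eF)\,D_{\mu_1}\cdots D_{\mu_j}$$

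*on $V\oplus W$, with $r$ depending only on $s$ and with coefficients real-analytic on the whole space of constant fields. For every constant $F$:*

*(a) $P$ is Green-hyperbolic on Minkowski space, and $\operatorname{WF}(E_P^+-E_P^-)\subset(\mathcal N^+\times\mathcal N^-)\cup(\mathcal N^-\times\mathcal N^+)$.*

*(b) The Euler–Lagrange equations of the action $\int\langle\Phi,P\Phi\rangle\,d^4x$, with $\Phi=(\varphi,w)$, are equivalent to $w=0$, $P_V\varphi=0$ and $\iota^\dagger\varphi=0$. They imply*

$$\big(D^2+m_F^2+2ie\rho(F)\big)\varphi=0,\qquad m_F=m+O(F^4).$$

*(c) There are $2s+1$ polarizations. At $F=0$ the solutions form the free field of mass $m$ and spin $s$.*

*Proof.* Only the wavefront set and the count remain to be checked. By (2.5), $E_P^+-E_P^-$ is a differential operator applied to $E_K^+-E_K^-$, which has the stated wavefront property [22, Theorem 5.3].

The spaces $\ker P_V$ and $\ker K|_W$ have freely specifiable Cauchy data, and (2.6) is a splitting by differential operators. The number of polarizations is therefore $(n+1)^2-n^2$ for integer spin, and $2(n+1)^2-2n(n+1)$ for half-integer spin. Both equal $2s+1$. ∎

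If the invariants of $eF$ are small compared with $m^4$, one can use $m$ in place of $m_F$. In strong magnetic fields some shift is needed for stability when $s>\frac12$, as the spectrum (5.1) below shows.

**Remark 4.2.** Algebraic auxiliary fields reduce $P$ to first order. If $P$ has order $r\ge2$, write its leading part as $X^\dagger Y+Y^\dagger X$, where $X\Phi=(\pi_\mu\Phi)$ and $Y$ is covariant of order $r-1$. Then

$$\begin{pmatrix}P-X^\dagger Y-Y^\dagger X&X^\dagger&Y^\dagger\\ X&0&-1\\ Y&-1&0\end{pmatrix}$$

is hermitian, has order at most $r-1$, and has Schur complement $P$. It is Green-hyperbolic by [4, Lemma 3.3], and the step can be repeated.

## 5 Quantized theory and Hadamard states

### 5.1 Statement and general tools

The commutator, or anticommutator, of the quantized field is given by $\Delta=i(E_P^+-E_P^-)$. It involves only the $V$-components of test functions, on which

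$$\Delta=\Pi\Delta_K,\qquad \Delta_K=i(E_K^+-E_K^-).$$

At $F=0$, $\Delta_K$ is the Fourier multiplier $2\pi\operatorname{sgn}(k_0)\delta(k^2-1)$.

A gauge-invariant quasifree state is specified by two positive semidefinite forms $\Lambda^\pm$ on test functions that vanish on the range of $P$. They must obey $\Lambda^+-\Lambda^-=\Delta$ for bosons and $\Lambda^++\Lambda^-=\Delta$ for fermions. The state is *Hadamard* if $\operatorname{WF}(\Lambda^\pm)\subset\mathcal N^\pm\times\mathcal N^\mp$, with conventions such that the free vacuum is Hadamard [22].

**Theorem 5.1.** *Let $P$ be the operator of Theorem 4.1 and $F$ any constant field.*

*(a) For half-integer $s$, the anticommutator $\Delta$ is positive semidefinite.*

*(b) The theory has Hadamard states, with Bose statistics for integer $s$ and Fermi statistics for half-integer $s$.*

*(c) In a magnetic field $B\ne0$ along the third axis, with no electric field, the particle and antiparticle energies are*

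$$\omega^2=k_3^2+m_F^2+|eB|(2j+1-2h)>0,\qquad j=0,1,\dots,\quad h=-s,\dots,s,\tag{5.1}$$

*each pair $(j,h)$ occurring once, apart from the usual Landau degeneracy.*

For the proof we return to the units of Section 2, with $t$ fixed. We will use the path $\tau F$, $0\le\tau\le1$, which stays in the allowed set of fields, together with two standard facts.

**(P)** Let $Q_\tau$ be nondegenerate hermitian forms on a finite-dimensional space, and let $\Pi_\tau$ be $Q_\tau$-selfadjoint idempotents, both continuous in $\tau$. Then $Q_\tau$ is nondegenerate on $\operatorname{ran}\Pi_\tau$, so its rank and signature there are constant.

**(H)** Let $\Lambda$ be a positive distributional bisolution of a normally hyperbolic equation. Suppose that, in a stationary region containing a Cauchy surface, it has only positive (or only negative) frequencies. Then it has the corresponding Hadamard wavefront set everywhere [23, 24]. Indeed, $\Lambda$ is the Gram form of a Hilbert-space-valued solution. The spectral condition confines the wavefront set of that solution to one half of the null cone in the stationary region, and propagation of singularities does the rest.

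### 5.2 Landau levels

Suppose $(I_1,I_2)\ne0$. Choose a frame in which $\vec E$ and $\vec B$ lie along the third axis, with components $a$ and $b$, and write $F=F_E+F_B$. Put $\pi_\parallel^2=\pi_0^2-\pi_3^2$ and $\pi_\perp^2=\pi_1^2+\pi_2^2$. By Lemma 2.1, the operators

$$K_\parallel=\pi_\parallel^2-2it\rho(F_E),\qquad K_\perp=\pi_\perp^2+2it\rho(F_B)$$

are central, and $K=K_\parallel-K_\perp-1$.

If $b\neq0$, then $\pi_1,\pi_2$ act on a harmonic oscillator with states $|j\rangle$, $j\ge0$. Let $V_h$ be the weight spaces for rotations about the axis, with the sign of $h$ chosen so that $K_\perp=|tb|(2j+1-2h)$. Its eigenspaces, which we call *levels*, are

$$\bigoplus_{h\ge-\nu}|\nu+h\rangle\otimes V_h\ \cong\ \bigoplus_{h\ge-\nu}V_h .$$

If $b=0$, a level means the copy of $V$ at a fixed transverse momentum. Our choice of $t$ and $\delta$ ensures that $1+K_\perp\ge\frac12$.

On each level, a covariant operator is a matrix polynomial in $\pi_0,\pi_3$. Its coefficients are continuous along $\tau F$, including at $\tau=0$, where it becomes the corresponding free operator. For $b\ne0$ the limit has zero transverse momentum and is restricted to the weights $h\ge-\nu$.

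### 5.3 Half-integer spin

The solutions of $P_V\varphi=0$ carry the conserved form $Q(\varphi,\varphi)=\int\langle\varphi,2M\gamma^0\varphi\rangle\,d^3x$. Since $NE_K^\pm$ are the Green operators of $P_V$, Green's identity gives $\langle f,N\Delta_Kf'\rangle=Q(N\Delta_Kf,N\Delta_Kf')$. Hence $\Pi$ is $Q$-selfadjoint, and

$$\langle f,\Delta f\rangle=Q(\Delta f,\Delta f).$$

Suppose $(I_1,I_2)\neq0$. Choose a gauge independent of $x^3$, fix a level, and Fourier transform in $x^3$. The equation $P_V\varphi=0$ becomes a first-order system in $x^0$. Its solution space is finite-dimensional, and $Q$ is nondegenerate on it. At $\tau=0$, $Q$ is positive on the range of $\Pi$ by Proposition 2.3(c). By (P), it remains positive at $\tau=1$.

Summing or integrating over the modes gives $\Delta\ge0$. Both $\Pi$ and $\Delta_K$ depend continuously on $F$, so the inequality extends to $I_1=I_2=0$. This proves (a).

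Now choose a time-independent gauge. Time translations act as a strongly continuous unitary group on the Hilbert space defined by $\Delta$. Inserting the spectral projections onto nonnegative and negative frequencies gives positive bisolutions $\Lambda^\pm$ of $K$ with sum $\Delta$. They vanish on the range of $P$, and are Hadamard by (H).

### 5.4 Integer spin

Assume $(I_1,I_2)\neq0$; the remaining case is treated in Appendix B. We first reduce the equation on each level to scalar equations with real mass.

Write $F_E=aL$, where $L$ generates boosts along the axis. Label the combinations $\pi_0\pm\pi_3$ as $\pi_+,\pi_-$ so that they have $L$-weights $+1,-1$. On the $L$-weight-$l$ subspace of $V$, let $\Theta$ act as $\pi_+^{\,l}$ if $l\ge0$ and as $\pi_-^{-l}$ if $l\le0$. Then

$$K\Theta=\Theta K^0,\qquad K^0=\pi_\parallel^2-K_\perp-1 .$$

Give the domain of $\Theta$ a positive inner product for which the joint boost and rotation weight spaces are orthogonal. On a level, $K^0$ is then a multiple copy of the two-dimensional charged scalar operator with squared mass $\mu=1+K_\perp\ge\frac12$.

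Both $\Theta^\dagger\Theta$ and $\Theta^\dagger\Pi\Theta$ have boost weight zero, so on a level they are matrix polynomials in $\pi_\parallel^2$. Let $\mathcal G$ and $\mathcal R$ be the hermitian matrices obtained by substituting $\mu$ for $\pi_\parallel^2$.

The products $\pi_\pm^{\,l}\pi_\mp^{\,l}$ factor into terms $\pi_\parallel^2+ic$ with $c$ real. It follows that $\mathcal G$ is invertible, with inverse bounded uniformly over the levels. It also follows that $\Theta$ maps $\ker K^0$ bijectively onto $\ker K$, with inverse $\mathcal G^{-1}\Theta^\dagger$. Under this bijection $\Pi$ becomes $\mathcal G^{-1}\mathcal R$, which is therefore a $\mathcal G$-selfadjoint idempotent.

At $\tau=0$ we have $\mathcal R\ge0$ by Proposition 2.3(c), so (P) gives $\mathcal R\ge0$ at $\tau=1$. Consequently

$$\mathcal W:=\mathcal G^{-1}\mathcal R\,\mathcal G^{-1}\ge0,\qquad \Theta\mathcal W\Theta^\dagger=\Pi\quad\text{on }\ker K.\tag{5.2}$$

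Taken over all levels, $\mathcal W$ acts in the transverse variables, commutes with $K_\perp$, and is bounded by a constant times a power of $1+K_\perp$.

We now apply the deformation argument of [25] to $K^0$. Choose a gauge with $A_0=0$, $A_3=A_3(x^0)$, and $A_1,A_2$ depending only on $x^1,x^2$. Leave $A_3$ unchanged for $x^0>0$, and switch it off for $x^0<-1$. In the latter region $K^0=-\partial_0^2-\omega^2$, where $\omega^2=\pi_3^2+1+K_\perp$. The kernels

$$\mathcal W\,\frac{e^{\mp i\omega(x^0-x'^0)}}{2\omega}$$

define positive bisolutions there. They are distributions because $\mathcal W$ is polynomially bounded.

Propagate them to $x^0>0$, and from there to all of spacetime with the original $K^0$. Since $\mathcal W$ commutes with both evolutions, the resulting forms obey $\Lambda_0^+-\Lambda_0^-=\mathcal W\Delta_{K^0}$. They are Hadamard by (H). Set

$$\Lambda^\pm(f,f')=\Lambda_0^\pm(\Theta^\dagger\Pi f,\ \Theta^\dagger\Pi f').$$

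These forms are positive, and they are Hadamard because $\Theta^\dagger\Pi$ is a differential operator. They vanish on the range of $P$, since $\Pi P_V\equiv0$ and $\Pi\iota\equiv0$. Their difference is $\Pi\Delta_K$ by (5.2). Together with Appendix B, this proves (b).

Finally, let $a=0$, with $s$ integer or half-integer. On level $\nu$ the frequencies satisfy $\omega^2=k_3^2+1+|tb|(2\nu+1)>0$. The rank of $\Pi$ on the solutions of either frequency sign is constant along $\tau F$. At $\tau=0$ it is the number of $h\in\{-s,\dots,s\}$ with $\nu+h\ge0$. Putting $j=\nu+h$ and restoring units gives (c). ∎

## 6 Conclusion

A single charged massive particle of any spin can be coupled to any constant electromagnetic field in four dimensions through a local hermitian action. The resulting theory is causal, has the correct number of polarizations, and admits Hadamard states. Neither string excitations nor lower-spin partners are needed.

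The result has definite limits. The coefficients of the action come from an implicit function theorem and are not given in closed form. The action contains higher derivatives, or equivalently further algebraic auxiliary fields. We have not imposed parity, and have treated only $g=2$. The argument uses constancy of $F$ through Lemma 2.1, and nothing is claimed for other backgrounds. It also uses four dimensions, where a single variable $\Xi$ suffices for the gluing.

## Appendix A. Completion of Lemma 3.2 for half-integer spin

We work in $e_V\mathcal L_ze_V$, adjoining $\chi=\Xi^{1/2}$ with order one. Put $\Gamma=\gamma\cdot\pi$ and $\Gamma'=\gamma\cdot F^2\pi$. From (2.4) and the identity $F^4=-I_1F^2+I_2^2$,

$$\Gamma^2=M^2,\qquad \{\Gamma,\Gamma'\}=2G_1,\qquad \Gamma'^2=G_2,$$

where

$$G_1=\Xi+2it\rho_T(F^3),\qquad G_2=-I_1G_1+I_2^2M^2 .$$

The elements $M,G_1,G_2$ are hermitian, and commute with one another and with $\Gamma,\Gamma'$. For small $z$, define

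$$R=\Xi\big(\Xi^{-2}(G_1^2-G_2M^2)\big)^{1/2},\qquad c=\frac{G_2}{G_1+R}=\frac{G_1-R}{M^2}.$$

The bracket under the root has order at most zero and is close to $1$. Thus $R^{-1}$ has order at most $-2$, and $c$ has order at most zero. Direct substitution shows that

$$J=M^{-1}\Gamma=2N_z-e_V,\qquad \eta=\tfrac12MR^{-1}(\Gamma'-c\Gamma)$$

obey $J^2=1$, $\eta^2=0$ and $\{J,\eta\}=1$. Their orders are at most $1$ and $-1$ respectively. Hence

$$\sigma_\pm=\chi\eta\pm\chi^{-1}(J-\eta)$$

are hermitian, odd in $\chi$, of order at most zero, and satisfy $\sigma_\pm^2=\pm1$ and $\{\sigma_+,\sigma_-\}=0$. Moreover,

$$2J=\chi^{-1}(\sigma_++\sigma_-)+\chi(\sigma_+-\sigma_-).\tag{A.1}$$

Pull $\sigma_\pm$ back to $\mathcal L_0$ with the isomorphism already constructed in Lemma 3.2. Let $\sigma(z)$ run through the pullbacks of $1,\sigma_+,\sigma_-,\sigma_+\sigma_-$, and set

$$U'=\tfrac14\sum_\sigma\sigma(z)\sigma(0)^{-1}.$$

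This element is even in $\chi$, has order at most zero, equals $1$ at $z=0$, and satisfies $\sigma_\pm(z)U'=U'\sigma_\pm(0)$. Taking adjoints shows that $U'^\dagger U'$ commutes with $\sigma_\pm(0)$. So $U=U'(U'^\dagger U')^{-1/2}$ is a unitary with the same properties.

Replace $\phi_z$ by $\phi_z\circ\operatorname{Ad}(U+e_W)$. The new map carries $\sigma_\pm$ at $0$ to $\sigma_\pm$ at $z$. By (A.1), it carries $N_0$ to $N_z$. ∎

## Appendix B. Hadamard states for integer spin in a null field

If $I_1=I_2=0$, choose coordinates with metric $2\,du\,dv-d\mathbf x^2$ and a gauge with $tA=\lambda u\,dx^1$. On modes $e^{-ipv+i\boldsymbol\kappa\cdot\mathbf x}$,

$$K=2ip\,\partial_u-(\kappa_1+\lambda u)^2-\kappa_2^2-1-2it\rho(F).$$

For $p\ne0$ this is a first-order system in $u$, whose propagator $U(u)$ from $0$ to $u$ preserves the form on $V$. Identify its solution space with $V$ at $u=0$. Then $\Pi$ acts as a hermitian idempotent $\Pi(p,\boldsymbol\kappa)$, continuous along $\tau F$. By Proposition 2.3(c) and (P), the form on $V$ is positive on its range.

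For a test function $f$ with partial Fourier transform $\tilde f$, define

$$\hat f(p,\boldsymbol\kappa)=\int U(u)^{-1}\tilde f(u,p,\boldsymbol\kappa)\,du,\qquad \Lambda_K^\pm(f,f')=\int_{\pm p>0}\frac{dp\,d^2\boldsymbol\kappa}{(2\pi)^3\,2|p|}\,\langle\hat f,\hat f'\rangle .$$

The matrix $\rho(F)$ is nilpotent, so $U$ is a scalar phase times a polynomial in $u/p$. Integration by parts in $u$ shows that the integrals converge rapidly at $p=0$.

Put $\xi=x-x'$ and $\bar u=\frac12(u+u')$. Shifting $\kappa_1$ by $\lambda\bar u$ gives the familiar plane-wave kernels [26]

$$\Lambda_K^\pm(x,x')=e^{-i\lambda\bar u\xi^1}\,W^\pm\Big(\xi;\ 1+\tfrac1{12}\lambda^2(u-u')^2+2it\rho(F)\Big).$$

Here $W^\pm(\xi;\mu)$ are the free scalar two-point functions of squared mass $\mu$, and the matrix argument stands for a finite Taylor expansion in $\mu$.

Locally these kernels are boundary values, of polynomial growth, from the same tubes as $W^\pm$. They are also bisolutions of $K$, so they have the Hadamard wavefront sets. Their difference is $\Delta_K$: it has the same equal-time Cauchy data, because the data of the free commutator are supported at $\xi=0$ and do not depend on $\mu$.

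The forms $\Lambda^\pm(f,f')=\Lambda_K^\pm(\Pi f,\Pi f')$ are positive, since $\widehat{\Pi f}=\Pi(p,\boldsymbol\kappa)\hat f$. They are Hadamard, vanish on the range of $P$, and have difference $\Delta$. ∎
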